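\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\val}{\mathrm{value}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Lscr}{\mathcal{L}}
\newcommand{\Mscr}{\mathcal{M}}
\newcommand{\Nscr}{\mathcal{N}}

\title{A short proof of the $(22+\epsilon)$-approximation for ATSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Traub and Vygen showed how to compute, in polynomial time, a solution to the asymmetric traveling salesman problem of cost at most $22+\epsilon$ times the LP value. We give a short, self-contained proof of their theorem. Its main ingredient is a single improvement rule for a partition into cheap subtours: the partition can be improved whenever some cycle has less than half of its weight in each subtour. The analysis of this rule is the triangle inequality for the $\ell_3$-norm. With this rule, a crude rounding of the LP solution suffices. We also replace uncrossing by Edmonds' arborescence algorithm.
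\end{abstract}

\section{Introduction}

In the asymmetric traveling salesman problem (ATSP), we seek a cheapest closed walk through all vertices of a digraph with nonnegative edge costs.

Frieze, Galbiati, and Maffioli~\cite{FGM82} obtained the approximation ratio $\log_2 n$ for $n$ vertices, and Asadpour et al.~\cite{AGMOS17} obtained $O(\log n/\log\log n)$. Svensson~\cite{Sve15} reached a constant for node-weighted instances, and Svensson, Tarnawski, and V\'egh~\cite{STV20} reached a constant in general. Traub and Vygen lowered their ratio from $506$ to $22+\epsilon$~\cite{TV22}, and then to $17+\epsilon$ in their book~\cite{TV25}. Recently, Vygen~\cite{Vyg26} went below $15$, and Hajiaghayi and Yun~\cite{HY26} below $12.27$. These constant bounds all hold relative to the standard linear programming relaxation, and their proofs share one framework. A different route, with an unspecified constant, is through strong thin trees~\cite{OAI26}.

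We give a simpler proof of the main theorem of~\cite{TV22}: for every $\epsilon>0$, a tour of cost at most $22+\epsilon$ times the LP value can be found in polynomial time. We stay in the same framework and do not improve the best known ratio. However, we use none of the lemmas of these papers, only textbook facts about linear programming and network flows. The next section explains which parts of the earlier proofs disappear and which ideas we inherit.

\section{Outline}

An instance is a strongly connected digraph $G=(V,E)$ with $n\ge 2$ vertices and rational costs $c\ge 0$. Parallel edges are allowed and loops are deleted. Edge sets are multi-sets, and $+$ denotes their union with multiplicities. An edge set is \emph{Eulerian} if in-degree equals out-degree at every vertex. A \emph{subtour} is a connected Eulerian multi-subgraph, possibly a single vertex, and a \emph{tour} is a spanning subtour. Paths and cycles are directed and simple. An edge \emph{crosses} a vertex set if it enters or leaves it, and a subgraph crosses the set if one of its edges does. A family of sets is \emph{laminar} if any two members are nested or disjoint.

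Let $\delta^-(S)$ be the set of edges entering $S$. We call $x\in\mathbb{R}^E_{\ge0}$ \emph{feasible} if it is a circulation and
\begin{equation}\label{eq:lp}
x(\delta^-(S))\ \ge\ 1\qquad\text{for all }\emptyset\ne S\subsetneq V,
\end{equation}
and we write $\LP$ for the minimum of $c(x)=\sum_e c(e)x_e$ over all feasible $x$. This is the relaxation of~\cite{TV22}, because a circulation enters and leaves each set equally much.

The proof has four steps.

In Section~\ref{sec:laminar} we express the costs by a laminar family of strongly connected sets. In~\cite{TV22}, this is done by uncrossing a dual solution and then repairing it. We get both properties at once from the arborescence algorithm of Edmonds~\cite{Edm67}, in the primal-dual form of Fulkerson~\cite{Ful74}.

In Section~\ref{sec:recursion} we reduce to \emph{vertebrate instances}, in which the task is to connect all vertices to a set of roots that meets every laminar set. These correspond to the vertebrate pairs of~\cite{STV20}. The recursion is that of~\cite{TV22}, and we include it for completeness.

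In Section~\ref{sec:cover} we round the LP solution to subtours that cross every part of a given partition. We use the split graph of Svensson, Tarnawski, and V\'egh and the auxiliary vertices of Svensson. The resulting degree bound is four, which matches the factor in~\cite{STV20}. Lowering it to three in~\cite{TV22} takes a minimal acyclic witness flow, its residual graph, and a rerouting that preserves acyclicity. The proof in~\cite{Vyg26} relies on the still stronger bound of two from~\cite{TV25}. We need none of these refinements.

In Section~\ref{sec:connect} we solve vertebrate instances by Svensson's method: start from a partition into cheap subtours, which we call \emph{cores}, and either merge them or find better ones. The merging procedure is his. The notion of slack and the rule for which cores survive an improvement come from~\cite{TV25}. The idea of examining individual cycles, and charging each to its intersection with one core, is Vygen's~\cite{Vyg26}; it is what makes the degree bound four affordable. Both~\cite{TV22} and~\cite{Vyg26} use two improvement tests, which refer to the highest-ranked core that a subtour meets, and a potential whose exponent depends on $\epsilon$. In~\cite{TV22} a knapsack problem is solved as well. Our main simplification is Lemma~\ref{lem:improve}, which replaces all this by one test that treats the cores symmetrically.

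Besides the max-flow min-cut theorem and flow decomposition, we use two standard facts.
\begin{enumerate}[(A)]
\item The linear program above and its dual can be solved in polynomial time~\cite{GLS88}. This also holds if~\eqref{eq:lp} is imposed only for the sets that avoid a fixed vertex.
\item Given a circulation $z$ in a digraph with edge costs, one can compute in polynomial time an integral circulation of no greater cost whose inflow at each vertex $q$ lies between $\lfloor z(\delta^-(q))\rfloor$ and $\lceil z(\delta^-(q))\rceil$. This is the integrality of minimum-cost circulations~\cite[Chapter~12]{Sch03}, after replacing each vertex by an edge with these bounds.
\end{enumerate}

\section{Obtaining a strongly laminar instance}\label{sec:laminar}

\begin{definition}
A \emph{strongly laminar instance} consists of a digraph $G$, a feasible $x$, and a laminar family $\Lscr$ of nonempty proper subsets of $V$ with weights $y_L>0$. For every $L\in\Lscr$, the graph $G[L]$ is strongly connected and $x(\delta^-(L))=1$. The cost of an edge is the total weight of the sets it enters. In particular, $c(x)=\sum_{L\in\Lscr}y_L$.
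\end{definition}

The following lemma will be used here and in the next section.

\begin{lemma}\label{lem:arb}
Let $\Lscr$ be a laminar family of vertex sets that induce strongly connected subgraphs of a digraph, and let $u$ be a vertex from which all vertices are reachable. We can compute in polynomial time a spanning arborescence rooted at $u$ that enters each $L\in\Lscr$ exactly once if $u\notin L$, and not at all if $u\in L$.
\end{lemma}

\begin{proof}
If $\Lscr=\emptyset$, any spanning arborescence rooted at $u$ will do. Otherwise contract a minimal $L\in\Lscr$ and apply induction to the remaining sets. Then undo the contraction and add a spanning arborescence of $G[L]$. Its root is $u$ if $u\in L$, and otherwise the head of the unique chosen edge entering $L$. By the minimality of $L$, the added edges enter no set of $\Lscr$.
\end{proof}

\begin{theorem}\label{thm:laminar}
Given an ATSP instance $(G,c)$, we can compute in polynomial time a strongly laminar instance on a spanning subgraph of $G$ whose cost function $c'$ agrees with $c$ on all circulations in this subgraph and satisfies $c'(x)=\LP$.
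\end{theorem}

\begin{proof}
Fix a vertex $r$. For circulations, it suffices to impose~\eqref{eq:lp} for the sets $S$ with $r\notin S$. By~(A) we find an optimum solution $x$ and dual variables $\pi\in\mathbb{R}^V$ and $\bar y\ge0$ with $\sum_S\bar y_S=\LP$ and
\[
\sum_{S:\,e\in\delta^-(S)}\bar y_S\ \le\ c'(e)\ :=\ c(e)+\pi_u-\pi_v\qquad\text{for all }e=(u,v)\in E.
\]
So $c'$ is nonnegative and agrees with $c$ on circulations. A spanning arborescence rooted at $r$ enters every nonempty set that avoids $r$, so its $c'$-cost is at least $\LP$. Delete the edges with $x_e=0$. By~\eqref{eq:lp}, the graph stays strongly connected.

Now start afresh with $y=0$, and call $e$ \emph{tight} if $\sum_{S:\,e\in\delta^-(S)}y_S=c'(e)$. While the graph of tight edges has a strongly connected component $S\not\ni r$ that no tight edge enters, raise $y_S$ until an entering edge becomes tight. Tight edges stay tight, so components can only merge. Hence the raised sets form a laminar family $\Lscr$, each of them is strongly connected by tight edges, and each is raised once. In particular, there are at most $2n$ iterations.

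At the end, every vertex is reachable from $r$ along tight edges. Let $A$ be the arborescence rooted at $r$ that Lemma~\ref{lem:arb} finds among the tight edges. Then
\[
\LP\ \le\ c'(A)\ =\ \sum_{L\in\Lscr}y_L\ \le\ \sum_{L\in\Lscr}y_L\,x(\delta^-(L))\ \le\ c'(x)\ =\ \LP .
\]
Equality holds throughout. Thus $x(\delta^-(L))=1$ for all $L\in\Lscr$, and all edges are tight.
\end{proof}

\section{Reducing to vertebrate instances}\label{sec:recursion}

\begin{definition}\label{def:vertebrate}
A \emph{vertebrate instance} consists of a digraph $G=(V,E)$ with costs $c\ge0$, a feasible $x$, a nonempty set $R\subseteq V$ of \emph{roots}, weights $w_v\ge0$ for the vertices of $U:=V\setminus R$, and a laminar family $\Mscr$. An edge is \emph{local} if it has both ends in $U$ and crosses no set of $\Mscr$. We require that
\begin{itemize}\itemsep0pt
\item every $L\in\Mscr$ contains a root and has $x(\delta^-(L))=1$;
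\item every local edge $(u,v)$ has cost $w_v$;
\item $x(\delta^-(v))=1$ whenever $w_v>0$.
\end{itemize}
A \emph{solution} is an Eulerian edge set $F$ such that every connected component of $(V,F)$ contains a root. An \emph{$\eta$-algorithm} computes, for every vertebrate instance and in polynomial time, a solution with $c(F)\le 2c(x)+\eta\, w(U)$.
\end{definition}

Consider a strongly laminar instance. For $W\in\Lscr\cup\{V\}$, let $\Lscr_W:=\{L\in\Lscr:L\subsetneq W\}$ and $\val(W):=\sum_{L\in\Lscr_W}y_L$. For $u,v\in W$, let $P^W_{uv}$ be the $u$-$v$-path in the arborescence that Lemma~\ref{lem:arb} yields for $G[W]$, $\Lscr_W$, and $u$. This path enters each set of $\Lscr_W$ at most once, and it enters none that contains $u$. Hence
\begin{equation}\label{eq:path}
c(P^W_{uv})+\sum_{L\in\Lscr_W:\,u\in L}y_L\ =\ \sum_{L\in\Lscr_W:\,L\text{ meets }P^W_{uv}}y_L .
\end{equation}
Let $D_W$ be the maximum of~\eqref{eq:path} over all $u,v\in W$.

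\begin{theorem}\label{thm:recursion}
Suppose there is an $\eta$-algorithm, where $\eta\ge 0$. Given a strongly laminar instance and $W\in\Lscr\cup\{V\}$, we can compute in polynomial time a tour of $G[W]$ of cost at most
\[
(\eta+8)\,\val(W)-(\eta+2)\,D_W .
\]
\end{theorem}

\begin{proof}
We use induction on $|W|$; the case $|W|=1$ is trivial. Let $u^*,v^*$ attain $D_W$. The \emph{backbone} $B:=P^W_{u^*v^*}+P^W_{v^*u^*}$ is a subtour with $c(B)\le2D_W$. Let $R$ be its vertex set, and let $m$ be the total weight of the sets in $\Lscr_W$ that meet $R$. Let $\Nscr$ consist of the maximal sets among those in $\Lscr_W$ that avoid $R$. Then
\begin{equation}\label{eq:mass}
m\ \ge\ D_W\qquad\text{and}\qquad \val(W)\ =\ m+\sum_{N\in\Nscr}\bigl(y_N+\val(N)\bigr).
\end{equation}

We construct a vertebrate instance with roots $R$. Contract each $N\in\Nscr$ to a vertex $v_N$ of weight $y_N+D_N$. If $W\ne V$, contract $V\setminus W$ to a vertex $o$. All vertices other than the $v_N$ have weight zero. The family $\Mscr$ consists of the images of the sets in $\Lscr_W$ that meet $R$, with their weights $y_L$, and, if $W\ne V$, the image of $W$, with weight $D_W$. The new cost $c'(e)$ is the weight of the head of $e$ plus the weights of the sets in $\Mscr$ that $e$ enters. The restriction $x'$ of $x$ to the remaining edges is feasible, Definition~\ref{def:vertebrate} is satisfied, and
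\[
c'(B)=c(B),\qquad c'(x')\le m+D_W+w(U),\qquad w(U)=\sum_{N\in\Nscr}(y_N+D_N).
\]
Let $F$ be the output of the $\eta$-algorithm. Then $B+F$ is a tour of the contracted graph.

Traverse $B+F$ as a closed walk and modify it as follows. Whenever it enters a set $N\in\Nscr$ at $u$ and next leaves it from $v$, insert $P^N_{uv}$. Whenever it leaves $W$ from $u$ and returns at $v$, replace the two edges at $o$ by $P^W_{uv}$. We obtain a closed walk in $G[W]$ that meets each $N\in\Nscr$ and visits all other vertices of $W$.

This walk has $c$-cost at most $c'(B+F)$. Indeed, let $e$ be an edge of $B+F$ with both ends in $W$. If $e$ enters no $N\in\Nscr$, then $c(e)=c'(e)$. If it enters $N$ at $u$, then $c(e)+c(P^N_{uv})\le c'(e)$ by~\eqref{eq:path}. Finally, an edge leaving $o$ has $c'$-cost at least $D_W$ plus the weight of its head. This pays for the path in $G[W]$ and, if the head is some $v_N$, for the subsequent path in $G[N]$.

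Now add a tour of $G[N]$ for each $N\in\Nscr$, obtained by induction. The result is a tour of $G[W]$ of cost at most
\begin{align*}
&2D_W+2(m+D_W)+(\eta+2)\,w(U)+\sum_{N\in\Nscr}\bigl((\eta+8)\,\val(N)-(\eta+2)D_N\bigr)\\
&\qquad\le\ 4D_W+2m+(\eta+8)\bigl(\val(W)-m\bigr)\ \le\ (\eta+8)\,\val(W)-(\eta+2)D_W ,
\end{align*}
where both inequalities use~\eqref{eq:mass}. There is at most one recursive call for each set of $\Lscr$.
\end{proof}

\section{Covering a partition by subtours}\label{sec:cover}

In this section and the next we fix a vertebrate instance. A subtour is \emph{local} if it lies in $U$ and all its edges are local. For a subgraph $C$ with vertices in $U$, we write $w(C)$ for the weight of its vertex set. Thus $c(C)=w(C)$ for every local cycle $C$. Our goal in this section is the following.

\begin{theorem}\label{thm:cover}
Given a partition of $U$ into parts that are strongly connected by local edges, we can compute in polynomial time a family of fewer than $n$ subtours, called a \emph{cover}, such that
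\begin{enumerate}[(i)]\itemsep0pt
\item every part is crossed by a member, and every member crosses a part;
\item the total cost of the members is at most $2c(x)+w(U)$;
\item every member without a root is a local cycle, and every vertex of positive weight lies on at most four of these cycles.
\end{enumerate}
\end{theorem}

\subsection{Lifting to two layers}

The \emph{split graph} $\hat G$ has two copies $v^0,v^1$ of each $v\in U$, forming layers $0$ and $1$. It has just one copy $r=r^0=r^1$ of each root $r$. Each edge $e=(u,v)$ of $G$ has up to two copies, both of cost $c(e)$:
\begin{itemize}\itemsep0pt
\item $e^1$ starts at $u^1$. It ends at $v^0$ if $e$ enters a set of $\Mscr$, and at $v^1$ otherwise.
\item $e^0$ leads from $u^0$ to $v^0$. It exists only if $e$ leaves no set of $\Mscr$.
\end{itemize}
So after entering a set, a walk must visit a root before it can leave a set. A local edge has one copy within each layer.

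\begin{lemma}\label{lem:local}
Every cycle of $\hat G$ without a root is a copy of a local cycle of $G$.
\end{lemma}

\begin{proof}
Apart from edges at roots, no edge leads from layer $0$ to layer $1$. So the cycle stays in one layer and is a copy of a cycle in $G[U]$. That cycle leaves no set of $\Mscr$ (in layer $0$) or enters none (in layer $1$). Being closed, it crosses none.
\end{proof}

The flow on the edges $e^0$ in the next lemma plays the role of the witness flow of~\cite{STV20}. As in~\cite{HY26}, we find it separately for each set.

\begin{lemma}\label{lem:lift}
We can compute in polynomial time a circulation $z$ in $\hat G$ in which the copies of each edge $e$ together carry $x_e$.
\end{lemma}

\begin{proof}
For $L\in\Mscr$, let $U_L$ be the set of vertices in $U$ whose smallest set in $\Mscr$ is $L$. By~\eqref{eq:lp} and the max-flow min-cut theorem, one unit of flow can be sent from $V\setminus L$ to a root in $L$ within the capacities $x$. Decompose it into weighted paths, each of which starts with an edge of $\delta^-(L)$ and then stays in $L$. Since $x(\delta^-(L))=1$, these paths saturate $\delta^-(L)$. Truncate each path at its first vertex in $L\setminus U_L$, and call the results \emph{$L$-paths}.

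For an edge $e$ from $U_L$ to $L$, let $z(e^0)$ be the total weight of the $L$-paths that use $e$. Such an edge leaves no set, so $e^0$ exists. Put $z(e^0):=0$ for all other edges, and $z(e^1):=x_e-z(e^0)$ for all edges.

Let $v\in U_L$, and consider an edge $e=(u,v)$.
\begin{itemize}\itemsep0pt
\item If $u\notin L$, all copies of $e$ end at $v^0$, and they carry $x_e$.
\item If $u\in L$, then $e$ enters no set, so only $e^0$ can end at $v^0$. It carries flow only if $u\in U_L$.
\end{itemize}
In both cases, the copies of $e$ bring to $v^0$ exactly the weight of the $L$-paths that use $e$. No $L$-path starts or ends at $v$, so flow is conserved at $v^0$. If $v\in U$ lies in no set of $\Mscr$, then no flow enters or leaves $v^0$. Since $x$ is a circulation, flow is then also conserved at all vertices $v^1$ and at the roots.
\end{proof}

\subsection{Rounding}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
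Start with the circulation $2z$, and let $Z$ be a part. No set of $\Mscr$ separates two vertices of $Z$, so all edges of $G[Z]$ are local. Hence the edges that enter one of the two copies of $Z$ in $\hat G$ are exactly the copies of the edges in $\delta^-(Z)$. They carry at least $2$ in total, so one copy $\hat Z$ of $Z$ is entered by flow $\sigma\ge1$.

Add a vertex $a_Z$. For each edge $g=(p,q)$ entering $\hat Z$, add an edge $(p,a_Z)$ of cost $c(g)$ and an edge $(a_Z,q)$ of cost $0$, and divert a $1/\sigma$ fraction of the flow on $g$ along them. Do this for all parts; different parts concern different edges $g$. The cost and the inflow at the old vertices do not change, and each $a_Z$ has inflow $1$.

Round this circulation by~(B). Then $a_Z$ has exactly one entering edge, which stems from some $g=(p,q)$, and exactly one leaving edge $(a_Z,q')$. Replace these two edges by $g$ and a $q$-$q'$-path inside $\hat Z$. This adds at most $w(Z)$ to the cost and at most one to the in-degree of each vertex of $\hat Z$. We obtain an Eulerian edge set in $\hat G$ of cost at most $2c(x)+w(U)$ that contains, for every part $Z$, a copy of an edge entering $Z$.

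If $w_v>0$, the fractional inflows $t_0,t_1$ at $v^0,v^1$ have sum $2$. So the final in-degrees of $v^0$ and $v^1$ add up to at most $\lceil t_0\rceil+\lceil t_1\rceil+1\le4$.

Decompose the edge set into cycles of $\hat G$. For each part $Z$, mark one cycle that contains a copy of an edge entering $Z$, and output the images in $G$ of the marked cycles. Properties (i) and (ii) are immediate, and (iii) follows from Lemma~\ref{lem:local} and the degree bound.
\end{proof}

\section{Solving vertebrate instances}\label{sec:connect}

Let $\epsilon>0$ be rational, and put $\tau:=\epsilon\,w(U)/n^2$.

\begin{definition}
A \emph{core system} is a family of local subtours, called \emph{cores}, whose vertex sets partition $U$, such that each core $T$ has nonnegative \emph{slack} $s(T):=3w(T)-c(T)$. Its \emph{potential} is $\Phi:=\sum_T s(T)^3$. A local cycle $C$ is \emph{anchored} at a core $T$ if it meets $T$ and
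\[
w(C)\ \le\ 2\,w(C\cap T)+\tau ,
\]
where $C\cap T$ is the set of their common vertices.
\end{definition}

We show that a cycle without an anchor leads to a better core system, and that we find a cheap solution if we never encounter such a cycle. The term $\tau$ only serves to bound the running time.

\subsection{Improving the cores}

\begin{lemma}\label{lem:improve}
Given a core system and a local cycle $C$ that is anchored at no core, we can compute in polynomial time a core system whose potential is larger by at least $(\tau/10)^3$.
\end{lemma}

\begin{proof}
Let $T_1,\dots,T_h$ be the cores that meet $C$. Put $b:=w(C)$ and $b_j:=w(C\cap T_j)$. Then $\sum_j b_j=b>\tau$ and $b_j\le b/2$ for all $j$, so $\sum_j b_j^3\le b^3/4$. Let $d_j:=\max\{0,\,s(T_j)-3b_j\}$.

Let $T^*$ be the sum of $C$ and all $T_j$ with $d_j>0$. Replace $T_1,\dots,T_h$ by $T^*$ and by a single-vertex core for each of their vertices outside $T^*$. The cycle $C$ has slack $2b$, and adding $T_j$ to it adds slack $s(T_j)-3b_j$. Hence $s(T^*)=2b+\sum_j d_j$, and we have a core system again.

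We have $0\le s(T_j)\le d_j+3b_j$. The triangle inequality for the $\ell_3$-norm and $3\cdot4^{-1/3}<1.9$ give
\[
\Bigl(\sum_j s(T_j)^3\Bigr)^{1/3}\ \le\ \Bigl(\sum_j d_j^3\Bigr)^{1/3}+3\Bigl(\sum_j b_j^3\Bigr)^{1/3}\ \le\ \sum_j d_j+1.9\,b\ =\ s(T^*)-\frac b{10}.
\]
Therefore $s(T^*)^3\ge\sum_j s(T_j)^3+(b/10)^3$.
\end{proof}

\subsection{Merging the cores}

\begin{lemma}\label{lem:merge}
Given a core system, we can compute in polynomial time either a local cycle that is anchored at no core, or a solution of cost at most $2c(x)+(14+\epsilon)\,w(U)$.
\end{lemma}

\begin{proof}
Number the cores so that $w(T_1)\ge\dots\ge w(T_k)$, and put $\theta_i:=2w(T_i)+\tau$. For a nonempty union $Z$ of vertex sets of cores, let $\ind(Z)$ be the least $i$ such that $T_i$ lies in $Z$. Call $Z$ \emph{closed} if no local cycle of cost at most $\theta_{\ind(Z)}$ crosses it. To test this, and to find such a cycle if there is one, complete each local edge leaving $Z$ by a shortest path of local edges. A cycle anchored at $T_i$ costs at most $\theta_i$, and $\theta_1\ge\dots\ge\theta_k$. Hence:
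\begin{equation}\label{eq:closed}
\text{if $T_i$ lies in a closed set $Z$, then no cycle anchored at $T_i$ crosses $Z$.}
\end{equation}

We maintain an Eulerian set $H$ of local edges, initially $T_1+\dots+T_k$. The \emph{parts} are the vertex sets of the connected components of $(U,H)$. A \emph{round} consists of the following steps.
\begin{enumerate}
\item Compute a cover for the parts by Theorem~\ref{thm:cover}. If one of its local cycles is anchored at no core, return this cycle. Otherwise assign each of them to one core at which it is anchored. Let $F_i$ be the sum of the cycles assigned to $T_i$, and let $F_0$ be the sum of the members that contain a root. Set $F:=H+F_0+F_1+\dots+F_k$.
\item While $(V,F)$ has a component without a root, let $Z$ be the vertex set of such a component for which $i:=\ind(Z)$ is largest, and do the following.
\begin{enumerate}[(a)]\itemsep0pt
\item If $Z$ is not closed, add to $F$ a local cycle $C_i$ of cost at most $\theta_i$ that crosses $Z$.
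\item If $Z$ is closed, replace the edges of $H$ inside $Z$ by those of $F$ inside $Z$, and start a new round.
\end{enumerate}
\item Return the solution $F$.
\end{enumerate}

Step 2(a) reduces the number of components of $(V,F)$. In step 2(b), the set $Z$ contains no root and thus no edge of $F_0$, so $H$ remains local and Eulerian. Moreover, $Z$ becomes a part. It is the union of at least two old parts, because $F$ crosses every old part but does not cross $Z$. So there are at most $n$ rounds, each taking polynomial time.

We claim that, for each $i\ge1$, the set $F$ always contains at most one nonempty set $F_i$ and at most one cycle $C_i$, counting those inherited from earlier rounds through $H$.

Since $T_i+F_i$ is connected, step 2(b) moves either all of $F_i$ into $H$ or none of it. In the first case $T_i$ lies in a closed part from then on, because a part changes only by being absorbed into a new closed part. By~\eqref{eq:closed}, every cycle anchored at $T_i$ then stays inside this part, and so it crosses no part. By Theorem~\ref{thm:cover}(i), $F_i$ is empty in all later rounds.

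A cycle $C_i$ joins $Z$ to another component. By the choice of $Z$, that component contains a root or has index less than $i$. Hence $i$ is not selected again in this round. If $C_i$ is moved into $H$, then $T_i$ lies in a part of index less than $i$ from then on, so $i$ is never selected again. This proves the claim.

By Theorem~\ref{thm:cover}(iii) and the definition of anchoring,
\[
c(F_i)\ \le\ \sum_{C\text{ assigned to }T_i}\bigl(2\,w(C\cap T_i)+\tau\bigr)\ \le\ 8\,w(T_i)+(n-1)\tau .
\]
Also $c(T_i)\le3w(T_i)$ and $c(C_i)\le2w(T_i)+\tau$. Only the set $F_0$ of the last round is used, and it costs at most $2c(x)+w(U)$. A solution returned in step 3 therefore satisfies
\[
c(F)\ \le\ 2c(x)+w(U)+\sum_{i=1}^k\bigl(13\,w(T_i)+n\tau\bigr)\ \le\ 2c(x)+(14+\epsilon)\,w(U).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:vertebrate}
For every $\epsilon>0$ there is a $(14+\epsilon)$-algorithm for vertebrate instances.
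\end{theorem}

\begin{proof}
We may assume that $\epsilon$ is rational. Start with the core system of single vertices and apply Lemma~\ref{lem:merge}. Whenever it returns a cycle, improve the core system by Lemma~\ref{lem:improve} and start over. If $w(U)=0$, every local cycle is anchored, so this never happens. Otherwise it happens at most $(30n^2/\epsilon)^3$ times, since $0\le\Phi\le(3w(U))^3$. Each improvement adds at most $n$ edges to the cores, so their size stays polynomial.
\end{proof}

\section{The main result}

\begin{theorem}[Traub and Vygen~\cite{TV22}]\label{thm:main}
Let $\epsilon>0$. Given an ATSP instance, a tour of cost at most $(22+\epsilon)\cdot\LP$ can be computed in polynomial time.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:laminar} yields a strongly laminar instance with $\val(V)=\LP$. Apply Theorem~\ref{thm:recursion} with $W=V$, using the $(14+\epsilon)$-algorithm of Theorem~\ref{thm:vertebrate}. We obtain a tour of cost at most $(22+\epsilon)\cdot\LP$. Since a tour is a circulation, it has the same cost in the original instance.
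\end{proof}

Letting $\epsilon$ tend to zero for a fixed instance gives the following.

\begin{corollary}
Every ATSP instance has a tour of cost at most $22\cdot\LP$.
\end{corollary}

The running time of the algorithm is polynomial in $1/\epsilon$ as well as in the input size. We chose the constants in Section~\ref{sec:connect} to keep the calculations short. The smaller ratios of~\cite{TV25,Vyg26,HY26} use stronger covers and finer accounting.

\end{document}
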